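\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\di}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
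\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title{\Large\bf Segal--Sugawara vectors in types $B$, $C$ and $D$\\
from a cubic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center of the affine vertex algebra at the critical level has explicit
generators in types $B$, $C$ and $D$. They were constructed by Molev from the
symmetrizer in the Brauer algebra and a Pfaffian. We give a short proof of his
theorem. The generators are obtained by applying invariant linear functionals to
powers of one element $L=u\tau+X[-1]$, where $(\ad X)^3=u^2\ad X$. This relation
makes the third commutator of $x[1]$ with $L$ vanish for every $x$ in the Lie
algebra, and centrality follows by summing an arithmetic progression. The same
calculation covers the orthogonal case, the symplectic case in the full range of
degrees, and the Pfaffian.
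\end{abstract}

\section{Introduction}\label{sec:int}

Let $\g$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$, and
let $\wh\g=\g[t,t^{-1}]\oplus\CC K$ be its affine Kac--Moody algebra. We write
$x[r]=xt^r$ and $\g_-=t^{-1}\g[t^{-1}]$. At the critical level $K=-h^\vee$ the
commutation relations are
\begin{equation}\label{comm}
\big[x[r],y[s]\big]=[x,y][r+s]-\frac r2\,\delta_{r,-s}\,\ka(x,y),
\end{equation}
where $\ka$ is the Killing form. In this form they also apply to semisimple $\g$.
The vacuum module $V_{\rm crit}(\g)\cong\U(\g_-)$ is induced from the trivial
$\g[t]$-module. Its elements annihilated by $\g[t]$ are the {\it Segal--Sugawara
vectors}, and they make up the center $\z(\wh\g)$ of the affine vertex algebra. A
family of such vectors is a {\it complete set\/} if their symbols in $\Sr(\g_-)$
arise from algebraically independent generators of $\Sr(\g)^\g$ by the
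substitution $x\mapsto x[-1]$. Feigin and Frenkel \cite{ff} proved that complete
sets exist, and that such a set and its derivatives generate $\z(\wh\g)$ freely.

Formulas for complete sets were found in \cite{cm} and \cite{ct} for type $A$, and
by Molev \cite{m:ff} for types $B$, $C$ and $D$. The proof in \cite{m:ff} (see
also \cite[Ch.~8]{m:so}) is a matrix calculation with partial traces of the Brauer
symmetrizer, followed by separate arguments for the high degrees in type $C$ and
for the Pfaffian. Yakimova \cite{y} constructed complete sets by symmetrization,
using Rybnikov's description of $\z(\wh\g)$ as a centralizer and the formulas in
type $A$. Her vectors were identified with those of \cite{m:ff} in \cite{m:ss}, by
a reduction of Brauer diagrams. Molev and Nurcombe \cite{mn} gave a further proof,
which includes the orthosymplectic superalgebras, by carrying out the matrix
calculation in an extended Brauer-type algebra.

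Our aim is a simpler proof of the Main Theorem of \cite{m:ff}. To state that
theorem, fix an invertible $N\times N$ matrix $G=[g_{ij}]$ with $G^t=\ve G$ and
write $G^{-1}=[\bar g_{ij}]$. Here $\ve=1$ and $N\geqslant3$ in the orthogonal
case, while $\ve=-1$ and $N=2n$ in the symplectic case. Put $\om=\ve N$ and
$A^*=G^{-1}A^tG$. The group $\Gr_N=\{g\mid g^*g=1\}$ is ${\rm O}_N$ or
${\rm Sp}_N$. Its Lie algebra $\g_N=\{y\mid y^*=-y\}$ is spanned by the elements
$F_{ij}=e_{ij}-e_{ij}^*$, where the $e_{ij}$ are the matrix units. Adjoin to
$\wh\g_N$ an element $\tau$ with $[\tau,x[r]]=-r\,x[r-1]$ and $[\tau,K]=0$, and
set
\[
\Phi=\sum_{i,j}e_{ij}\ot\Phi_{ij},\qquad \Phi_{ij}=\delta_{ij}\tau+F_{ij}[-1].
\]

The Brauer algebra $\Bc_m(\om)$ acts on $(\CC^N)^{\ot m}$ through the operators
$\ve P_{ab}$ and $\ve Q_{ab}$, $a<b$, where subscripts indicate tensor factors and
\[
P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad
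Q=\sum_{i,j,k,l}g_{ik}\,\bar g_{lj}\,e_{ij}\ot e_{kl}.
\]
The {\it symmetrizer\/} $S^{(m)}$ is the image of the idempotent of the trivial
representation; in the symplectic case we take $m\leqslant n$. It satisfies
\begin{equation}\label{sym}
P_{ab}S^{(m)}=S^{(m)}P_{ab}=\ve S^{(m)},\qquad Q_{ab}S^{(m)}=S^{(m)}Q_{ab}=0,
\end{equation}
and it is a projection onto the traceless symmetric tensors if $\ve=1$, and onto
the traceless skew-symmetric tensors if $\ve=-1$. Elements $\phi_{mk}\in\U(\g_-)$
are defined by
\begin{equation}\label{def}
\sum_{k=0}^m\phi_{mk}\,\tau^{m-k}=
\begin{cases}
\tr S^{(m)}\Phi_1\dots\Phi_m&\text{for }\oa_N,\quad m\geqslant1,\\[0.4em]
\dfrac1{n-m+1}\,\tr S^{(m)}\Phi_1\dots\Phi_m\quad&\text{for }\spa_{2n},\quad
1\leqslant m\leqslant2n,
\end{cases}
\end{equation}
with the trace over all $m$ copies of $\End\CC^N$.

For $n<m\leqslant2n$ the second line is understood by continuation in the rank, as
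in \cite[Sec.~3.3]{m:ff}. Namely, $\Phi$ is a sum of tensors whose first component
is either $1$ or $y^t$ with $y\in\spa_{2n}$; see \eqref{cas} below. So one only
needs to define the numbers
\begin{equation}\label{num}
\frac1{n-m+1}\,\tr S^{(m)}(A_1\ot\dots\ot A_m)
\end{equation}
for matrices $A_i$ of these two kinds. Enlarge the symplectic space by an
orthogonal summand, extending each $y$ by zero and each $1$ to the identity. For
large ranks \eqref{num} is a rational function of the rank, and one takes its
value at $n$. We will prove both the rationality and the absence of a pole.

Finally, for $\oa_{2n}$ put $\wt F_{ij}=\sum_kF_{ik}\,g_{kj}$ and
\[
\phi'_n=\Pf\wt F[-1]=\frac1{2^nn!}\sum_{\sigma\in\Sym_{2n}}
\operatorname{sgn}\sigma\cdot
\wt F_{\sigma(1)\,\sigma(2)}[-1]\dots\wt F_{\sigma(2n-1)\,\sigma(2n)}[-1].
\]

\begin{mthm}[Molev \cite{m:ff}]
{\rm(i)}\ Every $\phi_{mk}$ is a Segal--Sugawara vector for $\g_N$.\par\noindent
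{\rm(ii)}\ For $\oa_{2n+1}$ and $\spa_{2n}$, the vectors
$\phi_{22},\phi_{44},\dots,\phi_{2n\,2n}$ form a complete set.\par\noindent
{\rm(iii)}\ For $\oa_{2n}$, the element $\phi'_n$ is a Segal--Sugawara vector, and
together with $\phi_{22},\phi_{44},\dots,\phi_{2n-2\;2n-2}$ it forms a complete
set.
\end{mthm}

The only calculation we make in the affine algebra consists of three commutators.
It yields a criterion valid for any $\g$ (Proposition~\ref{prop:crit}). The traces
in \eqref{def} meet the criterion because of \eqref{sym}, and the Pfaffian meets
it because a certain matrix has square zero. A uniqueness argument then evaluates
the traces in closed form, which gives both the symbols and the continuation in
type $C$. No expansion or partial trace of $S^{(m)}$ is needed. We take for
granted only classical facts: the Poincar\'e--Birkhoff--Witt theorem, complete
reducibility, the description of invariant polynomials on $\g_N$, and the
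dimensions of the spaces of traceless tensors; see e.g. \cite{gw}.

Several ingredients have predecessors. The statement of
Proposition~\ref{prop:crit} is essentially a dual form of Yakimova's general
theorem \cite[Sec.~3]{y}: its hypothesis says that her map $\mathsf m$ takes the
moment of order $\ell$ of the functional to the moment of order $\ell-2$. What we
contribute is its direct proof, and the way it is applied to \eqref{def}. The
Casimir identity at the end of that proof is used in a similar way in
\cite[Lemma~4.2]{lmz}. The closed form of the traces is equivalent to formulas in
\cite[Sec.~2.2]{m:ss}, where it is derived differently. Writing noncommutative
determinants, permanents and Pfaffians as powers with auxiliary variables is a
known technique, developed by Itoh and Umeda \cite{iu}, \cite{i}; the exterior
algebra formula for the Pfaffian also appears in \cite[Sec.~4.2]{m:ff}. None of
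the results of these papers is assumed below.

\section{Segal--Sugawara vectors from invariant functionals}\label{sec:crit}

In this section $\g$ is any semisimple Lie algebra. Let $\U$ be the enveloping
algebra of $\wh\g\oplus\CC\tau$ specialized at the critical level, so that
\eqref{comm} holds. Put $M=\U/\U\g[t]$ and let $\vac\in M$ be the class of $1$.
Then
\[
M=\bigoplus_{k\geqslant0}\U(\g_-)\,\tau^k\vac.
\]
Since $[\tau,\g[t]]\subset\g[t]$, every $\tau^k\vac$ is annihilated by $\g[t]$, so
each summand is a copy of $V_{\rm crit}(\g)$. Hence $\g[t]$ annihilates an element
$\sum_k\phi_k\tau^k\vac$ if and only if all its coefficients $\phi_k\in\U(\g_-)$
are Segal--Sugawara vectors.

Let $\Pc=\CC[\g][u]$ be the algebra of polynomial functions on $\g$ with an
additional variable $u$, on which $\g$ acts trivially. Write $\Pc_m$ for its
component of total degree $m$. Let $X\in\g\ot\g^*\subset\g\ot\Pc$ be the generic
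element of $\g$, that is, the tensor of the identity map. Set
\[
D=\ad X\in\End\g\ot\Pc,\qquad L=u\tau+X[-1]\in\U\ot\Pc,
\]
and let $J\subset\Pc$ be the ideal generated by the matrix entries of $D^3-u^2D$.
A linear functional on $\Pc_m$ will be applied to the second factor of
$\U\ot\Pc_m$ or $M\ot\Pc_m$.

\begin{prop}\label{prop:crit}
Let $\mu:\Pc_m\to\CC$ be a $\g$-invariant linear functional vanishing on
$J\cap\Pc_m$. Then all coefficients of $\mu(L^m)$, written as a polynomial in
$\tau$, are Segal--Sugawara vectors.
\end{prop}

\begin{proof}
The elements $x[0]$ and $x[1]$ with $x\in\g$ generate $\g[t]$, so it is enough to
show that they annihilate $\mu(L^m)\vac$. The tensor $X$ is invariant under the
diagonal action of $\g$, and hence so is every $L^k\vac\in M\ot\Pc_k$. This gives
$x[0]\,\mu(L^m)\vac=0$.

For $y\in\g\ot\Pc$ we have
\[
\big[y[r],L\big]=\big((ru-D)y\big)[r-1]-\tfrac12\,\delta_{r1}\,\ka(y,X).
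\]
Apply this three times, working modulo $J$:
\begin{align*}
b:=\big[x[1],L\big]&=\big((u-D)x\big)[0]-\tfrac12\,\ka(x,X),\\
c:=[b,L]&=\big((D^2-uD)x\big)[-1],\\
[c,L]&=\big((u^2D-D^3)x\big)[-2]=0.
\end{align*}
Two consecutive terms of the sum
$\big[x[1],L^m\big]=\sum_{k=0}^{m-1}L^k\,b\,L^{m-1-k}$ therefore differ by
$L^kcL^{m-2-k}=cL^{m-2}$. The terms form an arithmetic progression, with sum
$\frac m2\,(bL^{m-1}+L^{m-1}b)$. Putting $v=L^{m-1}\vac$, we obtain modulo $J$
\begin{equation}\label{three}
x[1]\,L^m\vac=\frac m2\,\Big(x[0]\,uv+[x,X][0]\,v-\ka(x,X)\,v\Big).
\end{equation}

Now apply $\mu$. As $v$ and $\mu$ are invariant, the vector $\mu(uv)$ is
annihilated by $x[0]$, and the map
\[
w:\g\to M,\qquad w(y)=\mu\big(\ka(y,X)\,v\big),
\]
is a homomorphism of $\g$-modules. Let $\{x_a\}$ be a $\ka$-orthonormal basis of
$\g$. Then $X=\sum_a\ka(x_a,X)\,x_a$ and $\sum_a(\ad x_a)^2=1$, so
\[
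\mu\big([x,X][0]\,v\big)=\sum_a[x,x_a][0]\,w(x_a)
=w\Big(\sum_a\big[[x,x_a],x_a\big]\Big)=w(x).
\]
Thus the three terms in the brackets in \eqref{three} contribute $0$, $w(x)$ and
$-w(x)$.
\end{proof}

\section{Brauer symmetrizer and quadratic relations}\label{sec:bra}

From now on $\g=\g_N$. We regard $X$ as an $N\times N$ matrix over $\Pc$ and equip
$\g_N$ with the invariant form $(x,y)=\frac\ve2\tr xy$.

\subsection{Admissible functionals}

Let $I_0\subset\CC[\g_N]$ be the ideal generated by the entries of the matrices
\[
XyX-(y,X)\,X,\qquad y\in\g_N,
\]
and let $I\subset\Pc$ be the ideal generated by $I_0$ and $(X,X)-u^2$. Call a
linear functional on $\Pc_m$ {\it admissible\/} if it is $\Gr_N$-invariant and
vanishes on $I\cap\Pc_m$.

\begin{lem}\label{lem:adm}
An admissible functional satisfies the hypothesis of
Proposition~{\rm\ref{prop:crit}} and is determined by its value at $u^m$.
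\end{lem}

\begin{proof}
We calculate modulo $I$. By linearity, the relation $XyX=(y,X)X$ holds for all
$y\in\g_N\ot\Pc$. Taking $y=X$ gives $X^3=u^2X$. Moreover,
$X^2yX=(y,X)X^2=XyX^2$. Therefore
\[
D^3y=X^3y-3X^2yX+3XyX^2-yX^3=u^2Dy,
\]
which shows that $J\subset I$.

By complete reducibility, an invariant functional is determined by its restriction
to the $\Gr_N$-invariants in $\Pc_m$. These are polynomials in $u$ and the traces
$\tr X^{2k}$, $k\geqslant1$; recall that $\Gr_N$ is the full orthogonal group when
$\ve=1$. The second claim follows from
\begin{equation}\label{pow}
\tr X^{2k}\equiv u^{2k-2}\tr X^2\equiv2\ve\,u^{2k}\pmod I.
\end{equation}
\end{proof}

\subsection{Traces as functionals}

Let $\Rc$ be the commutative algebra generated by the entries of an $N\times N$
matrix $R$ subject to the relations
\begin{equation}\label{rel}
R_{ij}R_{kl}=\ve\,R_{il}R_{kj}.
\end{equation}
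Define a homomorphism of graded algebras $\rho:\Pc\to\Rc$ by
\[
u\mapsto\tr R,\qquad X\mapsto R-R^*=\sum_{i,j}F_{ij}R_{ij}.
\]
Then
\begin{equation}\label{rho}
\rho(L)=\sum_{i,j}\Phi_{ij}R_{ij}\qquad\text{and}\qquad
\rho\big((y,X)\big)=\ve\tr yR,\quad y\in\g_N.
\end{equation}

\begin{lem}\label{lem:rho}
We have $\rho(I_0)=0$ and $\rho\big((X,X)-u^2\big)=-\ve\tr RR^*$.
\end{lem}

\begin{proof}
Relations \eqref{rel} give $RAR=\ve\tr(AR)\,R$ for any complex matrix $A$, and
$RAR^t=R^tAR=0$ if $A^t=-\ve A$. For $y\in\g_N$, both $A=yG^{-1}$ and $A=Gy$
satisfy the last condition, so $RyR^*=R^*yR=0$. Also $R^*yR^*=-(RyR)^*$. Hence
\[
\rho(XyX)=RyR-(RyR)^*=\ve\tr(yR)\,(R-R^*)=\rho\big((y,X)X\big).
\]
Finally, $\rho\big((X,X)\big)=\ve\tr R^2-\ve\tr RR^*$, and
$\ve\tr R^2=(\tr R)^2$.
\end{proof}

Let $T$ be an operator in the image of $\Bc_m(\om)$ such that
$P_{ab}T=TP_{ab}=\ve T$ for all $a<b$. The rule
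\[
\lambda_T(R_{i_1j_1}\dots R_{i_mj_m})=\tr T\,(e_{i_1j_1}\ot\dots\ot e_{i_mj_m})
\]
defines a functional on the degree $m$ component of $\Rc$, because the right hand
side is multiplied by $\ve$ when two row indices or two column indices are
exchanged. Equivalently,
\begin{equation}\label{lam}
\lambda_T\big(\tr(A_1R)\dots\tr(A_mR)\big)=\tr T\,(A_1^t\ot\dots\ot A_m^t).
\end{equation}
The operators $P_{ab}$ and $Q_{ab}$ commute with $(g^t)^{\ot m}$ for $g\in\Gr_N$,
so $\lambda_T$ is invariant under $R\mapsto gRg^{-1}$. Thus
$\mu_T=\lambda_T\circ\rho$ is a $\Gr_N$-invariant functional on $\Pc_m$.

\begin{prop}\label{prop:tr}
Let $S=S^{(m)}$, with $m\leqslant n$ in the symplectic case. Then $\mu_S$ is
admissible, and
\[
\mu_S(L^m)=\tr S^{(m)}\Phi_1\dots\Phi_m,\qquad \mu_S(u^m)=\tr S^{(m)}.
\]
\end{prop}

\begin{proof}
Since $\tr RR^*=\sum g_{ik}\,\bar g_{lj}\,R_{ij}R_{kl}$, relations \eqref{sym} give
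\[
\lambda_S\big(\tr(RR^*)\,R_{i_3j_3}\dots R_{i_mj_m}\big)
=\tr S\,(Q\ot e_{i_3j_3}\ot\dots\ot e_{i_mj_m})=0.
\]
So $\mu_S$ is admissible by Lemma~\ref{lem:rho}. The two values are read off from
\eqref{rho} and the definition of $\lambda_S$.
\end{proof}

Proposition~\ref{prop:crit}, Lemma~\ref{lem:adm} and Proposition~\ref{prop:tr}
already prove part (i) of the Main Theorem, apart from the symplectic case with
$m>n$.

\subsection{A formula for the admissible functional}

Define polynomials $c_\ell$ on $\g_N$, homogeneous of degree $\ell$, by the
expansion
\[
Z(z,y)=\det(z-y)^{-\ve}=\sum_{\ell\geqslant0}c_\ell(y)\,z^{-\om-\ell}.
\]
Thus $c_\ell(y)=\ve^\ell\tr H^{(\ell)}(y^t)^{\ot\ell}$, where $H^{(\ell)}$ is the
usual symmetrizer on $(\CC^N)^{\ot\ell}$ if $\ve=1$, and the anti-symmetrizer if
$\ve=-1$. Let $\di_y$ be the derivative along $y\in\g_N$, and let
$\Delta=\sum_a\di_{y_a}^2$, where $\{y_a\}$ is an orthonormal basis for the form
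$(\ ,\ )$.

\begin{lem}\label{lem:lap}
We have $\Delta c_{\ell+2}=(\om+\ell-1)(\om+\ell)\,c_\ell$.
\end{lem}

\begin{proof}
For any matrix $A$ we have $\tr Ay_a=\ve\,(A-A^*,y_a)$, so that
\begin{equation}\label{cas}
\sum_a\tr(Ay_a)\,y_a=\ve(A-A^*),\qquad\text{that is,}\qquad
\sum_ay_a\ot y_a=\ve\sum_{i,j}e_{ji}\ot F_{ij}.
\end{equation}
Substituting $F_{ij}=e_{ij}-G^{-1}e_{ji}G$, we also get
$\sum_ay_aAy_a=\ve\tr A-A^*$.

Put $W=(z-y)^{-1}$. Then $\di_{y_a}Z=\ve\tr(Wy_a)Z$ and $\di_{y_a}W=Wy_aW$, whence
\[
Z^{-1}\Delta Z=\sum_a\Big((\tr Wy_a)^2+\ve\tr Wy_aWy_a\Big)
=(\tr W)^2+\ve\tr W^2-2\ve\tr WW^*.
\]
Since $W^*=(z+y)^{-1}$, we have $W+W^*=2zWW^*$, and so $\tr WW^*=z^{-1}\tr W$. On
the other hand, $Z^{-1}\di_zZ=-\ve\tr W$ and
$Z^{-1}\di_z^2Z=(\tr W)^2+\ve\tr W^2$. Therefore
$\Delta Z=(\di_z^2+2z^{-1}\di_z)Z$, and it remains to compare the coefficients of
$z^{-\om-\ell-2}$.
\end{proof}

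Let $f\mapsto f(\di)$ be the algebra homomorphism from $\CC[\g_N]$ to differential
operators which sends $(y,X)$ to $\di_y$. It sends $(X,X)$ to $\Delta$.

\begin{prop}\label{prop:mu}
Let $m\geqslant1$, with $m\leqslant2n$ in the symplectic case. The formula
\begin{equation}\label{mu}
\mu_m(u^{m-\ell}f)=\frac{f(\di)\,c_\ell}{(\om-1)\,\om\cdots(\om+\ell-2)},
\end{equation}
where $f\in\CC[\g_N]$ is homogeneous of degree $\ell\leqslant m$, defines an
admissible functional on $\Pc_m$ with $\mu_m(u^m)=1$.
\end{prop}

\begin{proof}
The $\ell$ factors of the denominator are all positive in the orthogonal case and
all negative in the symplectic case. For $\ell=0$ the product is empty, and
$c_0=1$. We have
\[
f(\di)\,c_\ell=\ell!\,\mu_{H^{(\ell)}}(f).
\]
Indeed, the powers $f=(y,X)^\ell$ span the polynomials of degree $\ell$, and for
them both sides equal $\ell!\,c_\ell(y)$ by \eqref{rho} and \eqref{lam}. Hence
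$\mu_m$ is invariant, and by Lemma~\ref{lem:rho} it vanishes on $u^{m-\ell}f$ for
$f\in I_0$. Finally, for $\ell\leqslant m-2$, Lemma~\ref{lem:lap} gives
$\mu_m\big(u^{m-\ell-2}(X,X)f\big)=\mu_m(u^{m-\ell}f)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:pmt}

\subsection{The vectors $\phi_{mk}$ and their symbols}

We claim that for all values of $m$ in \eqref{def},
\begin{equation}\label{main}
\sum_{k=0}^m\phi_{mk}\,\tau^{m-k}=\gamma_m\,\mu_m(L^m),
\end{equation}
where the nonzero constant $\gamma_m$ is given by
\[
\gamma_m=\binom{N+m-1}{m}-\binom{N+m-3}{m-2}\quad\text{for }\oa_N,\qquad
\gamma_m=\frac1{n+1}\binom{2n+2}{m}\quad\text{for }\spa_{2n}.
\]
First assume $m\leqslant n$ in the symplectic case. By Lemma~\ref{lem:adm} and
Propositions~\ref{prop:tr} and~\ref{prop:mu},
\begin{equation}\label{prop}
\mu_S=\big(\tr S^{(m)}\big)\,\mu_m.
\end{equation}
The trace of $S^{(m)}$ is the dimension of the corresponding space of traceless
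tensors. This dimension is $\gamma_m$ in the orthogonal case and
$\binom{2n}m-\binom{2n}{m-2}=(n-m+1)\,\gamma_m$ in the symplectic case. Evaluating
\eqref{prop} at $L^m$ gives \eqref{main}.

To pass to the remaining values of $m$ in the symplectic case, let $\ell$ of the
matrices in \eqref{num} be $y_1^t,\dots,y_\ell^t$ and let the others be $1$. By
\eqref{rho}, \eqref{lam} and \eqref{prop}, for $n\geqslant m$ the number
\eqref{num} equals
\begin{equation}\label{cont}
(-1)^\ell\gamma_m\,\mu_m\big(u^{m-\ell}(y_1,X)\dots(y_\ell,X)\big)
=\frac{\gamma_m\;\di_{y_1}\dots\di_{y_\ell}\,c_\ell}{(2n+1)(2n)\cdots(2n-\ell+2)}.
\end{equation}
Here $c_\ell(y)$ is the degree $\ell$ part of $\det(1-y)$, which does not change
when $y$ is extended by zero. So the right hand side is a rational function of the
rank with no pole at $n\geqslant m/2$. By \eqref{mu}, its value at such an $n$ is
still the left hand side of \eqref{cont}, formed for $\spa_{2n}$. Multilinearity
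now gives \eqref{main} for $n<m\leqslant2n$.

As $\mu_m$ is admissible, part (i) follows from \eqref{main},
Lemma~\ref{lem:adm} and Proposition~\ref{prop:crit}.

Next we find the symbols. In the expansion of $L^m$, only the term $X[-1]^m$ has
$m$ factors from $\g_-$, and moving $\tau$ to the right does not change the number
of such factors. Identify $\Sr(\g_N)$ with $\CC[\g_N]$ by means of the form. By
\eqref{main} and \eqref{mu}, the image of $\phi_{mm}$ in $\Sr^m(\g_-)$ is obtained
by the substitution $x\mapsto x[-1]$ from the polynomial
\[
y\mapsto\gamma_m\,\mu_m\big((y,X)^m\big)
=\gamma_m\binom{\om+m-2}{m}^{-1}c_m(y).
\]
Suppose that $y$ has eigenvalues $\pm\zeta_1,\dots,\pm\zeta_n$, with an extra zero
if $N=2n+1$. Then $c_{2k}(y)$ is the complete symmetric polynomial of degree $k$
in $\zeta_1^2,\dots,\zeta_n^2$ if $\ve=1$, and $(-1)^k$ times the elementary one
if $\ve=-1$. By Chevalley's restriction theorem, $c_2,c_4,\dots,c_{2n}$ are
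algebraically independent generators of $\Sr(\g_N)^{\g_N}$ in types $B$ and $C$.
This proves (ii).

In type $D$ the same holds for $c_2,\dots,c_{2n-2}$ together with the commutative
Pfaffian $\Pf\wt F$, whose restriction to a Cartan subalgebra is a nonzero
multiple of $\zeta_1\dots\zeta_n$. This invariant gives the symbol of $\phi'_n$.
So for (iii) we only have to show that $\phi'_n$ is a Segal--Sugawara vector.

\subsection{The Pfaffian}

Let $\g_N=\oa_{2n}$, and let $\theta$ be the column of generators
$\theta_1,\dots,\theta_{2n}$ of an exterior algebra. The matrix
$\Theta=\theta\,\theta^tG$ has commuting entries and satisfies $\Theta^*=-\Theta$,
so that
\[
\Theta=\frac12\sum_{i,j}F_{ij}\,\Theta_{ij}
=\frac12\sum_{i,j}\wt F_{ij}\,\theta_i\theta_j.
\]
For $f\in\Pc_n$, substitute $X=\Theta$ and $u=0$, and let $\mu'(f)$ be the
coefficient of $\theta_1\dots\theta_{2n}$ in the result. For $g\in{\rm SO}_{2n}$
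the change $\theta\mapsto g\theta$ takes $\Theta$ to $g\Theta g^{-1}$ and
preserves $\theta_1\dots\theta_{2n}$. Hence $\mu'$ is $\oa_{2n}$-invariant.

Since $G$ is symmetric, $\theta^tG\theta=0$. Therefore $\Theta^2=0$ and
$(\ad\Theta)^3=0$, so $\mu'$ vanishes on $J\cap\Pc_n$. By
Proposition~\ref{prop:crit}, the element $\mu'(L^n)=n!\,\phi'_n$ is a
Segal--Sugawara vector. The Main Theorem is proved.\qed

\subsection{Corollaries: averages over adjoint orbits}

We close with two consequences of the method. Let a reductive group with Lie
algebra $\g$ act on $\Pc$ and $\U(\g_-\oplus\CC\tau)$ through its adjoint action,
and let $f\mapsto f^\natural$ be the equivariant projection onto the invariants.
For $x\in\g$, let $\nu_x(f)$ be the value of $f^\natural$ at $X=x$, $u=1$. Since
$L^m$ is an invariant tensor, projecting either of its two factors gives the same
result. Thus
\[
\nu_x(L^m)=\big((\tau+x[-1])^m\big)^\natural.
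\]

\begin{cor}
Let $\g$ be simple and let $x\in\g$ satisfy $(\ad x)^3=\ad x$. Then all
coefficients of $\big((\tau+x[-1])^m\big)^\natural$ are Segal--Sugawara vectors.
\end{cor}

\begin{proof}
The ideal $J$ is stable under the group and vanishes at $X=x$, $u=1$. So
Proposition~\ref{prop:crit} applies to $\nu_x$.
\end{proof}

This covers all minuscule coweights, including those in types $E_6$ and $E_7$. We
make no claim about completeness in those two types.

\begin{cor}
Let $x\in\g_N$ have eigenvalues $1,-1,0,\dots,0$ in the orthogonal case. In the
symplectic case, let its eigenvalues be the roots of $z^{2n+2}=1$ other than
$\pm1$. Then for all $m$ in \eqref{def},
\[
\sum_{k=0}^m\phi_{mk}\,\tau^{m-k}=\gamma_m\big((\tau+x[-1])^m\big)^\natural,
\]
where the projection is taken for the group $\Gr_N$.
\end{cor}

\begin{proof}
We have $\tr x^{2k}=2\ve$ for $1\leqslant k\leqslant m/2$. By \eqref{pow}, the
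invariant functionals $\nu_x$ and $\mu_m$ agree on the invariants in $\Pc_m$, so
they coincide. Now use \eqref{main}.
\end{proof}

\end{document}
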